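\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\smallsetminus}

\title[A short proof of the lifting partition theorem]{A short proof of the lifting partition theorem for tropical tritangent classes}
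\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth tropical $(3,3)$-curve has 15 classes of tritangents. Each class receives eight of the 120 tritangents to a space sextic with that tropicalization. Cueto, Markwig and Ren proved that, for a generic sextic, these eight are distributed among the members of the class according to one of six partitions.

We give a short proof of this theorem that needs neither the classification of local tangencies nor their lifting multiplicities. We describe each class by containment conditions on the chambers of the tropical curve, and we tell its lifts apart by the monodromy of square roots along cycles. This bounds both the number of liftable members and their multiplicities, and the total of eight forces the bounds to be attained.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Segre embedding turns a smooth curve $C=V(f)$ of bidegree $(3,3)$ in $\pr^1\times\pr^1$ into a space sextic. This sextic has 120 tritangent planes, one for each odd theta characteristic. Suppose that the ground field is non-Archimedean and that the tropicalization $\Gamma$ of $C$ is smooth. By work of Harris and Len~\cite{HL} and of Jensen and Len~\cite{JL}, the tropical tritangents to $\Gamma$ form 15 classes, and eight classical tritangents tropicalize into each class.

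Cueto, Len, Markwig and Ren~\cite{CLMR} studied the individual members of these classes, extending methods developed for plane quartics in~\cite{CM,LM}. They found 38 types of local tangencies and computed a lifting multiplicity for each one. They concluded that, under genericity hypotheses, every member has $0$, $1$, $2$, $4$ or $8$ lifts. The \emph{lifting partition} of a class lists how many of its members have $1$, $2$, $4$ and $8$ lifts. Our subject is the following theorem of Cueto, Markwig and Ren.

\begin{theorem}[{\cite[Theorem 1.1]{CMR}}]\label{thm:main}
If $f$ is generic relative to $\Gamma$, then every tritangent class of $\Gamma$ has one of the lifting partitions
\[(8,0,0,0),\quad (4,2,0,0),\quad (0,4,0,0),\quad (0,2,1,0),\quad (0,0,2,0),\quad (0,0,0,1).\]
Each of them occurs for a suitable $\Gamma$.
\end{theorem}

The proof in~\cite{CMR} starts from the local multiplicities of~\cite{CLMR}. It determines how each of the 38 tangencies can move, builds two subcomplexes of each class, lists their generic members dimension by dimension, and searches for liftable members from each of these.

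We prove Theorem~\ref{thm:main} under the same genericity hypothesis, with no condition on the edge lengths of $\Gamma$, and without using the results of~\cite{CLMR} or~\cite{CMR}. In particular, we reprove that the multiplicities are powers of two. We never construct a lift. We only bound from above the number of liftable members of a class and the number of lifts of each member. The bounds allow exactly eight lifts in total, so they are sharp.

The argument also identifies the partition. Classes are indexed by the nonempty sets $S$ of interior lattice points of the Newton square of $f$. Let $k$ be the number of connected components of the graph that the Newton subdivision induces on $S$. In Definition~\ref{def:free} we call certain interior points outside $S$ \emph{free}, and we divide the classes into \emph{ordinary} and \emph{exceptional} ones. These notions depend only on $\Gamma$ and $S$.

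\begin{theorem}\label{thm:refined}
Let $f$ be generic relative to $\Gamma$. Consider a tritangent class with $k$ components and $r$ free points, and set $n=k+r-1$. Then its lifting partition is given by Table~\ref{tab:partitions}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|}
\hline
$n$ & $0$ & $1$ & $2$ & $3$\\ \hline\hline
ordinary class & $(0,0,0,1)$ & $(0,0,2,0)$ & $(0,4,0,0)$ & $(8,0,0,0)$\\ \hline
exceptional class & does not occur & $(0,2,1,0)$ & $(4,2,0,0)$ & does not occur\\ \hline
\end{tabular}
\medskip
\caption{The lifting partition of a class in terms of $n=k+r-1$.}\label{tab:partitions}
\end{table}

A table of the same shape appears in~\cite{CMR}, with the dimension of a subcomplex in place of $n$. There, the two non-uniform partitions are traced to tangencies of type (4b), and our exceptional classes are defined by the kind of edge that carries such a tangency. We do not reprove the results of~\cite{CMR} on polyhedral structures and their dimensions.

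Several ingredients come from earlier work. The cycle attached to a theta characteristic is due to Zharkov~\cite{Zha}. The link with topological double covers of $\Gamma$ and the count of eight via the Weil pairing are due to Jensen and Len~\cite{JL}, whose argument we follow in Proposition~\ref{pr:signs}. Our signs are analogous to the parities of the numbers of tangency points on the ovals of a real curve; see~\cite{Kum}. Tropical convexity has been used for bitangents of quartics in~\cite{CM,MPS}. The obstruction in Remark~\ref{rm:crossing} goes back to~\cite{LM}.

Section~\ref{sec:classes} describes the tritangent classes and extracts the one consequence of genericity that we need. Section~\ref{sec:signs} introduces the signs, and Section~\ref{sec:free} studies free points. We prove Theorem~\ref{thm:refined} for ordinary classes in Section~\ref{sec:ordinary} and for exceptional ones in Section~\ref{sec:exceptional}. The examples in Section~\ref{sec:examples} then complete the proof of Theorem~\ref{thm:main}.

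\section{Tritangent classes, chambers and genericity}\label{sec:classes}

Let $\KK$ be an algebraically closed field with a non-trivial non-Archimedean absolute value and residue characteristic different from two. Extending $\KK$ does not change the tritangents, so we assume that it is complete with value group $\RR$.

We abbreviate the lattice point $(i,j)$ to $ij$ and say that it lies in \emph{row} $j$. Congruences between lattice points are taken modulo two. The interior points of the square $[0,3]^2$ are
\[a=11,\qquad b=21,\qquad c=12,\qquad d=22.\]
We set $I=\{a,b,c,d\}$. Every lattice point $u$ is congruent to a unique $\bar u\in I$. The word \emph{symmetry} refers to the eight symmetries of the square.

Write $f=\sum_u f_u\x^u$, where $\x^{ij}=x^iy^j$. For $X\in\RR^2$, set $F_u(X)=\log|f_u|+u\cdot X$ and $F=\max_uF_u$. The curve $\Gamma$ is the corner locus of $F$, and it is dual to a unimodular triangulation of the square. Its closed \emph{chambers} are the sets $K_u=\{F=F_u\}$. We denote its edges, including its legs, by $[u,v]=K_u\cap K_v$, and its vertices by $(u,v,t)=K_u\cap K_v\cap K_t$.

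A \emph{tritangent} to $C$ is a $(1,1)$-curve that cuts out a divisor of the form $2D$. Sending it to the class of $D$ is a bijection onto the odd theta characteristics~\cite[Theorem 2.2]{HL}. We keep the standing convention of~\cite{CMR} that the equations of the tritangents have four non-zero coefficients. After multiplication by $xy$, they take the form $\ell=\sum_{p\in I}\ell_p\x^p$.

Accordingly, a tropical $(1,1)$-curve $\Lambda$ is the corner locus of a function
\[L=\max_{p\in I}L_p,\qquad L_p=w_p+F_p,\]
where $w\in\RR^I$ is determined up to an additive constant. The tropicalization of $\ell$ has $w_p=\log|\ell_p/f_p|$. The \emph{regions} of $\Lambda$ are the sets $R_p=\{L=L_p\}$, with interiors $R_p^\circ$. The regions $R_a,R_b,R_c,R_d$ are stable under translation by the southwest, southeast, northwest and northeast quadrant, respectively. We call $R_c\cap R_d$ the \emph{top leg}. Primes indicate the same data for a second curve $\Lambda'$. Finally, the cells dual to a point $X\in\RR^2$ are
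\[\sigma(X)=\operatorname{conv}\{u: X\in K_u\}\qquad\text{and}\qquad\tau(X)=\operatorname{conv}\{p: X\in R_p\}.\]

The curve $\Lambda$ is a \emph{tropical tritangent} if every connected component of $\Gamma\cap\Lambda$ has even stable intersection multiplicity. A \emph{tritangent class} is a connected component of the set of tropical tritangents. The stable multiplicity of a component counts the algebraic intersection points over its closure~\cite{OR}, so every tritangent $\ell$ tropicalizes to a member of some class. We call $\ell$ a \emph{lift} of that member and of that class.

For $S\subseteq I$, let $\Omega_S$ be the set of curves $\Lambda$ such that
\begin{equation}\label{eq:class}
K_p\subseteq R_p\ \text{ for all }p\in S,\qquad K_u\cap R_{\bar u}^\circ=\emptyset\ \text{ for all }u\notin S.
\end{equation}
The second condition is equivalent to $K_u^\circ\cap R_{\bar u}=\emptyset$.

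\begin{proposition}\label{pr:classes}
The tritangent classes are the nonempty sets $\Omega_S$. For $\Lambda\in\Omega_S$, every $p$ maximizing $w_p$ lies in $S$. In particular, $S\neq\emptyset$.
\end{proposition}

\begin{proof}
The stable intersection of $\Gamma$ and $\Lambda$ is the divisor of the function $F$ on the tree $\Lambda$. Cut $\Lambda$ at a point of $K_{ij}^\circ$ that is not a vertex. Reading off the slope of $F$, we find that one of the two pieces has total multiplicity
\[i,\qquad 3-i,\qquad j,\qquad 3-j,\qquad i+j\qquad\text{or}\qquad i+3-j,\]
according to whether the point separates the regions indexed by $\{a,c\}$, $\{b,d\}$, $\{a,b\}$, $\{c,d\}$, $\{b,c\}$ or $\{a,d\}$. In each case, this number is odd exactly when $ij$ is congruent to one of the two indices. Hence $\Lambda$ is tritangent if and only if $\partial R_{\bar u}$ misses $K_u^\circ$ for all $u$, that is, each $K_u^\circ$ is contained in $R_{\bar u}$ or disjoint from it. For a boundary point $u$, containment is impossible, since $K_u$ is unbounded in a direction in which $R_{\bar u}$ is not. Thus the tropical tritangents form the disjoint union of the closed sets $\Omega_S$.

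If $L$ and $L'$ satisfy~\eqref{eq:class}, then so does $\max(L,L'+t)$ for all $t\in\RR$. So $\Omega_S$ is path-connected. Finally, if $w_p$ is maximal, then $L_p=L$ on $K_p$, and so $p\in S$.
\end{proof}

Given an edge $e=[u,v]$ of $\Gamma$, we let $\xi$ be a primitive integral affine function vanishing at $u$ and $v$. Its gradient $\nabla\xi$ is a primitive direction of $e$, and $L_p-F$ has slope $\xi(p)$ along $e$ in this direction. If $e$ is bounded, this direction leads to a vertex $(u,v,t)$ with $\xi(t)=1$. Since $\xi(p)$ is even exactly when $p\equiv u$ or $p\equiv v$, every member of $\Omega_S$ obeys the following rule:
\begin{equation}\label{eq:parity}
\text{if $[u,v]$ meets $R_p^\circ$, then $\xi(p)$ is odd or $p\in\{u,v\}\cap S$.}
\end{equation}

We now turn to genericity. When $f$ is \emph{generic relative to $\Gamma$} in the sense of~\cite[Definition 2.8]{CMR}, items (iii) and (iv) of that definition require the equations for a lift of $\Lambda$ to have no solution in two situations:
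\begin{enumerate}[(A)]
\item two tropical tangency points lie in the relative interior of the same leg or edge of $\Lambda$;
\item $\Lambda$ is trivalent, and the two legs at one of its vertices contain no tropical tangency point.
\end{enumerate}
We use this hypothesis only through the next definition and lemma.

\begin{definition}\label{def:nondeg}
A tropical tritangent is \emph{nondegenerate} if, for all $q\in I$ and $X\in\RR^2$, the condition $2q\in\sigma(X)+\tau(X)$ implies $X\in R_q$.
\end{definition}

A nondegenerate curve satisfies
\begin{equation}\label{eq:nondeg}
K_{2q-p}\cap R_p\subseteq R_q\qquad\text{for all }p,q\in I.
\end{equation}
In particular, its top leg can meet a chamber of row $0$ only at its vertex.

\begin{lemma}\label{lm:generic}
A degenerate tropical tritangent satisfies \textup{(A)} or \textup{(B)}. Hence, if $f$ is generic relative to $\Gamma$, every liftable member of a class is nondegenerate.
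\end{lemma}

\begin{proof}
By symmetry, assume $2a\in\sigma(X)+\tau(X)$ and $X\notin R_a$. The cell $\tau(X)$ is not a single point $p$, since otherwise $X\in K_{2a-p}\cap R_p^\circ$, contrary to~\eqref{eq:class}.

Suppose that $X$ is interior to the top leg. Then $X\in K_{00}\cup K_{10}$. The part of the top leg below $X$ stays in these chambers and cannot enter their interiors, so it runs along a downward leg of $\Gamma$. This overlap has multiplicity one at each end, and its tangency point is its midpoint. The top leg then enters a chamber of row $1$, so the rest of it carries a second tangency. This is (A). The leg $R_b\cap R_d$ is symmetric.

Otherwise, $X$ lies on the edge $R_b\cap R_c$ and is not its lower vertex. Moreover, $\sigma(X)$ has a vertex $ij$ with $i+j\leq1$. By convexity, $F$ has slope at most one where this edge leaves its lower vertex. If the slope is zero, the two legs at that vertex lie in $K_{00}^\circ$. If it is one, the edge starts along $[10,01]$, the two legs carry multiplicity one in total, and the tangency point is interior to the overlap with $[10,01]$. In both cases we have (B).
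\end{proof}

From now on, $f$ is generic relative to $\Gamma$.

\section{Separating lifts by signs along cycles}\label{sec:signs}

In this section we identify the eight lifts of a class with characters of $H_1=H_1(\Gamma,\ZZ/2)$. The cycles $\partial K_p$ for $p\in I$ form a basis of this group. For $T\subseteq I$, we write $\partial T=\sum_{p\in T}\partial K_p$. This cycle consists of the edges $[u,v]$ with exactly one of $u,v$ in $T$.

We use the following standard facts from~\cite[\S5]{BPR16} and~\cite[Theorem 5.15]{BPR13}. Since $\Gamma$ is smooth, it embeds in the Berkovich curve $C^{\an}$ as a skeleton, and the complement of its closure is a disjoint union of open discs. For $X\in\Gamma$, the initial form of $f$ at $X$ defines a curve $C_X$ in the torus over the residue field. It is a projective line with one puncture for each direction of $\Gamma$ at $X$. A non-zero rational function $h$ on $C$ has a reduction $h_X$ on $C_X$. It is defined up to a scalar, and is canonical if $|h(X)|=1$. Furthermore:
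\begin{itemize}
\item The function $\log|h|$ is continuous and piecewise affine on $\Gamma$. Its outgoing slopes at $X$ are the pole orders of $h_X$ at the punctures. Its eventual slope on a leg is the pole order of $h$ at the point of $C$ at the end of that leg.
\item The divisor of $h_X$ on $C_X$ is the reduction of the part of $\operatorname{div}h$ that tropicalizes to $X$.
\item We have $\log|\ell|\leq L$ on $\Gamma$. Equality holds at $X$ if and only if the initial form of $\ell$ at $X$ does not vanish identically on $C_X$, and then this form is $\ell_X$.
\end{itemize}

\begin{remark}\label{rm:crossing}
If $\ell$ is a tritangent, all zeros of $\ell_X$ on $C_X$ have even order. When $X$ is interior to an edge, $C_X$ is a one-dimensional torus with a coordinate $z$. Up to scalars and a common factor, the monomials $\x^p$ restrict to $z^{\xi(p)}$. Since $1+z^2$ has simple roots, \emph{such a point $X$ cannot lie in exactly two regions $R_p,R_q$ with $\xi(p)-\xi(q)=2$.}
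\end{remark}

If $h$ is locally a square along a cycle $\gamma$, we let $\sgn(h,\gamma)\in\{\pm1\}$ be the monodromy of $\sqrt h$ along $\gamma$. It is multiplicative in $h$.

\begin{remark}\label{rm:sign}
Suppose that $|h-1|<1$ on $\gamma$ outside $m$ vertices. Suppose also that at each of these vertices $h_X=s^2$, where $s$ takes distinct values at the two punctures given by $\gamma$. These values must be $1$ and $-1$. So the square root of $h$ given by the binomial series changes sign when continued through the vertex, and $\sgn(h,\gamma)=(-1)^m$. The condition on $h_X$ holds whenever its zeros have even order and its only pole is double, because then $s$ has degree one.
\end{remark}

\begin{proposition}\label{pr:signs}
For every nonempty $S\subseteq I$, the set $\Omega_S$ has exactly eight lifts. If $\ell_0$ is one of them, then $\ell\mapsto\sgn(\ell/\ell_0,\cdot)$ is a bijection from these lifts onto the characters of $H_1$ that are trivial on $\partial S$.
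\end{proposition}

\begin{proof}
Let $J\simeq(\ZZ/2)^8$ be the $2$-torsion of the Jacobian of $C$. An element of $J$ is given by a function $h$ with even divisor, up to squares. The edges where $\log|h|$ has odd slope form a cycle, and this defines a homomorphism $\rho\colon J\to H_1$. Let $A$ be its kernel.

If $h$ represents $\eta\in A$, then each $h_X$ has even order at every point of the projective line, so it is a square. By Hensel's lemma, $h$ is locally a square along $\Gamma$. It is also a square on each complementary disc. We obtain a character $\chi_\eta=\sgn(h,\cdot)$. If it is trivial, then $h$ has a meromorphic square root on $C^{\an}$, which is rational by GAGA, so $\eta=0$. Thus $|A|\leq16$. Since $|J|=256$ and $|H_1|=16$, the map $\rho$ is onto, and $\eta\mapsto\chi_\eta$ identifies $A$ with the character group of $H_1$.

Let $\theta_\ell$ be the theta characteristic of $\ell$. By Lemma~\ref{lm:slopes} below, lifts $\ell$ of $\Omega_S$ and $\ell'$ of $\Omega_{S'}$ satisfy $\rho(\theta_\ell-\theta_{\ell'})=\partial S+\partial S'$. So there is a theta characteristic $\theta_0$ such that $\rho(\theta_\ell-\theta_0)=\partial S$ for every $S$ and every lift $\ell$ of $\Omega_S$. As $S$ is never empty, all elements of $\theta_0+A$ are even.

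By~\cite{Mum}, the function $Q(\zeta)=h^0(\theta_0+\zeta)\bmod 2$ is a quadratic form on $J$ whose polar form is the nondegenerate Weil pairing. Since $Q$ vanishes on $A$, this pairing induces a perfect pairing $\langle\,,\rangle\colon H_1\times A\to\ZZ/2$, and
\[Q(\zeta+\eta)=Q(\zeta)+\langle\rho(\zeta),\eta\rangle\qquad\text{for }\zeta\in J,\ \eta\in A.\]
Hence the lifts of $\Omega_S$ form a coset of the hyperplane $\langle\partial S,\cdot\rangle=0$ in $A$, which has eight elements.

It remains to check that $\chi_\eta(\gamma)=(-1)^{\langle\gamma,\eta\rangle}$. By linearity, we may take $\gamma=\partial K_p$. Both sides are non-trivial characters of $A$. By Lemma~\ref{lm:contacts} below, applied to $S=\{p\}$, the left side is trivial on the kernel of the right side. So they agree.
\end{proof}

\begin{lemma}\label{lm:slopes}
Let $\ell$ be a lift of $\Omega_S$. The function $N=\log|\ell|-F$ has even slopes on $\partial S$ and odd slopes on the rest of $\Gamma$.
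\end{lemma}

\begin{proof}
The outgoing slopes of $\log|\ell|$ at any point have even sum, while those of $F$ at a vertex add up to one. So the parity of the slope of $N$ is constant along each edge, and it is even on zero or two of the edges at each vertex. The eventual slope of $N$ on a leg is $-1-m$, where $m$ is the intersection multiplicity of the tritangent with $C$ at the end of the leg. It is therefore odd. Thus the edges with even slope form a cycle $\gamma$.

If $[u,v]$ meets some $R_p^\circ$, then $N$ has slope $\xi(p)$ there, and $\{u,v\}\cap S\subseteq\{p\}$. By~\eqref{eq:parity}, this edge lies in $\gamma$ if and only if it lies in $\partial S$. So the cycle $\gamma+\partial S$ is contained in the tree $\Lambda$, and it vanishes.
\end{proof}

Up to symmetry, four primitive segments in $[0,3]^2$ meet the open square $(1,2)^2$. We list them with the values of $\xi$ at $a,b,c,d$:
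\begin{equation}\label{eq:central}
\begin{array}{c|c|c|c}
[a,d] & [20,03] & [20,c] & [20,13]\\ \hline
0,\,1,\,-1,\,0 & -1,\,2,\,1,\,4 & -1,\,1,\,0,\,2 & -2,\,1,\,-1,\,2
\end{array}
\end{equation}
In each case the non-zero values are distinct, and the only odd ones are $\pm1$.

Let $S_1,\dots,S_k$ be the \emph{components} of $S$, that is, those of the graph that the triangulation induces on $S$. For a member of $\Omega_S$, a \emph{contact} of $S_i$ is a point of $K_q\cap R_p$ with $q\in S_i$ and $p\notin S_i$.

\begin{lemma}\label{lm:contacts}
Let $\ell$ and $\ell'$ be lifts of $\Omega_S$.
\begin{enumerate}[(i)]
\item The vector $w$ is constant on each $S_i$. At a contact in $K_q\cap R_p$ we have $w_p>w_q$. In particular, a component on which $w$ is maximal has no contacts.
\item The numbers $m_i$ and $m_i'$ of contacts of $S_i$ are finite, and $\sgn(\ell/\ell',\partial S_i)=(-1)^{m_i+m_i'}$.
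\end{enumerate}
\end{lemma}

\begin{proof}
If $p,q\in S$ are adjacent, then $[p,q]\subseteq R_p\cap R_q$, so $w_p=w_q$. On this edge $L-F$ is constant, while $N$ has odd slopes. So the initial form of $\ell$ vanishes on $C_X$ at a general point $X$ of the edge. This means that $\ell_p/f_p$ and $\ell_q/f_q$ have the same leading term. Thus there is $\lambda\in\KK^*$ with $|\ell_q-\lambda f_q|<|\ell_q|$ for all $q\in S_i$. Set
\[h=\ell/(\lambda g),\qquad\text{where } g=\sum_{q\in S_i}f_q\x^q.\]
At a point of $\partial S_i$, the initial form of $g$ consists of some but not all terms of that of $f$, so $\log|g|=F$ there. It follows that $|h-1|<1$ on $\partial S_i$ away from the contacts.

Let $X\in K_q\cap R_p$ be a contact. As $K_q\subseteq R_q$, the point $X$ maximizes $(p-q)\cdot X$ on $K_q$. So the segment from $q$ to $p$ starts inside $\sigma(X)$. If it were an edge of the triangulation, then $[q,p]$ would lie in $R_q\cap R_p$ and $K_p$ would meet $R_p^\circ$, giving $p\in S_i$. Hence $X$ is a vertex $(q,u,v)$, and the segment $uv$ crosses the segment $qp$. In particular $F_p(X)<F_q(X)$, so $w_p>w_q$. This proves (i).

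The edge $[u,v]$ appears in~\eqref{eq:central} up to symmetry. Normalize $\xi(q)=-1$, so that $\xi(p)>0$. The edge leaves $X$ inside $R_t^\circ$, where $t$ is the vertex of $\tau(X)$ with the largest value of $\xi$. By~\eqref{eq:class} and~\eqref{eq:parity}, we have $u,v\notin S$ and $\xi(t)=1$. So $g_X$ is a monomial, and $\log|h|$ has outgoing slope two on $[u,v]$. Remark~\ref{rm:sign} gives $\sgn(h,\partial S_i)=(-1)^{m_i}$. Since $g$ does not depend on $\ell$, part (ii) follows.
\end{proof}

\begin{corollary}\label{cor:source}
If $k=2$, then for every lift exactly one component has no contacts, and $w$ is maximal on it.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:classes} and Lemma~\ref{lm:contacts}, $w$ is maximal on a component without contacts. By Proposition~\ref{pr:signs}, the parity of $m_1+m_2$ is the same for all lifts, and some lift has $m_1$ odd. This lift has $m_2=0$. So $m_1+m_2$ is always odd.
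\end{proof}

\section{Free points and exceptional edges}\label{sec:free}

We fix a class $\Omega=\Omega_S$ and turn to the points $q\in I\sm S$. The chamber $K_q$ may touch the region $R_q$ from outside, or it may miss it. We show that it can miss it only in the configurations of Table~\ref{tab:corner}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Configuration & $e$ & $\xi(ij)$ & $\xi(a),\xi(b),\xi(c),\xi(d)$ & $p$ & $V$\\ \hline\hline
1 & $[10,01]$ & $i+j-1$ & $1,2,2,3$ & $d$ & $(10,01,a)$\\ \hline
2 & $[20,01]$ & $i+2j-2$ & $1,2,3,4$ & $c$ & $(20,01,a)$\\ \hline
3 & $[00,b]$ & $2j-i$ & $1,0,3,2$ & $c$ & $(00,b,a)$\\ \hline\hline
4 & $[30,01]$ & $i+3j-3$ & $1,2,4,5$ & $d$ & $(30,01,a)$\\ \hline
5 & $[00,31]$ & $3j-i$ & $2,1,5,4$ & $c$ & $(00,31,b)$\\ \hline
\end{tabular}
\medskip
\caption{Configurations at the point $a$. The last two are mirror images of each other.}\label{tab:corner}
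\end{table}

\begin{definition}\label{def:free}
A configuration from Table~\ref{tab:corner}, or its image under a symmetry, \emph{occurs} in $\Omega$ if $V$ is a vertex of $\Gamma$ and $V\in R_p^\circ$ for some nondegenerate member of $\Omega$. We call such a member a \emph{witness}.

If an image of configuration 1, 2 or 3 occurs, the image of $a$ is a \emph{free point}, and the image of $p$ is its \emph{host}. If an image of configuration 4 or 5 occurs, the image of $e$ is an \emph{exceptional edge}, and the images of $a$ and $b$ are \emph{exceptional points}. The class is \emph{exceptional} if it has an exceptional edge, and \emph{ordinary} otherwise.
\end{definition}

By~\eqref{eq:class}, the three vertices of the triangle dual to $V$ lie outside $S$. In particular, free points lie outside $S$, and $b\notin S$ in configuration 3.

\begin{lemma}\label{lm:corner}
Let $\Lambda\in\Omega$ be nondegenerate, with $K_a\cap R_a=\emptyset$. Up to the reflection fixing $a$, the curve $\Lambda$ is a witness for one of the five configurations. Moreover, there is a point $X\in e\cap R_a\cap R_p$, different from $V$, such that $(X,V]\subseteq R_p^\circ$.
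\end{lemma}

\begin{proof}
The cells $\sigma(X)+\tau(X)$ form the subdivision of $[1,5]^2$ dual to $\Gamma\cup\Lambda$. So we can choose $X$ and write $2a=\mu+\nu$, with $\mu$ and $\nu$ in the relative interiors of $\sigma=\sigma(X)$ and $\tau=\tau(X)$. By nondegeneracy, $X\in R_a$. Thus $a\in\tau$ and $a\notin\sigma$.

The point $\mu$ lies in $[0,1]^2$. It is not a lattice point, since otherwise $\tau=\{\nu\}=\{a\}$ and $\mu=a$. So the segment from $\mu$ to $a$ leaves $\sigma$ at an interior point of an edge of the triangulation. Let $e$ be the dual edge, with $\xi(a)>0$ and $\xi\leq0$ on $\sigma$. Then $\xi(\nu)\geq2\xi(a)$. As $\nu$ is interior to $\tau$ and $a\in\tau$, a vertex $p$ of $\tau$ maximizing $\xi$ satisfies
\[\xi(p)>2\xi(a).\]
Hence $\xi$ has opposite signs at the corners $a$ and $2a-p$ of $[0,1]^2$, and the segment dual to $e$ meets $(0,1)^2$. Up to reflection, the primitive segments that meet this open square and avoid $a$ are those of the table and $[00,32]$. For the latter, $\xi$ takes the values $1,-1,4,2$.

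In all cases $p$ is the unique maximizer. Starting from $X$, we can move along $e$ in the direction $\nabla\xi$, and we enter $R_p^\circ$. By~\eqref{eq:parity}, $\xi(p)$ is odd. This rules out $[00,32]$ and gives the point $p$ of the table.

We stay in $R_p^\circ$ up to and including the end of $e$. Indeed, $p$ maximizes $\xi$ on $I$, except in configuration 2. There, a first point of $R_d$ would lie in $K_{20}$ but not in $R_b$, contrary to~\eqref{eq:nondeg}. Finally, the third vertex of the triangle at the end of $e$ has $\xi=1$, and by~\eqref{eq:class} it is not congruent to $p$. This leaves only the vertex $V$ of the table.
\end{proof}

The main result of this section says that the chamber of a free point stays in the region of its host throughout the class.

\begin{proposition}\label{pr:free}
Suppose that configuration 1, 2 or 3 occurs in $\Omega$. Then every nondegenerate member satisfies $K_a\sm\{V\}\subseteq R_p^\circ$, and $V$ lies in no region other than $R_p$ and possibly $R_a$. For every lift $\ell$, the sign of $\ell/(\ell_p\x^p)$ along $\partial K_a$ is $-1$ if $K_a$ meets $R_a$, and $1$ otherwise.
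\end{proposition}

In particular, the host of a free point is unique. So is its configuration, because the segments dual to $[20,01]$ and $[00,b]$ cross.

\begin{proof}
First, consider a nondegenerate member with $V\notin R_q$ for all $q\neq a,p$. Since $V\notin R_a^\circ$, we have $V\in R_p$. The chamber $K_a$ lies in the cone at $V$ spanned by $(0,1)$ and by $(1,0)$, $(1,1)$ or $(-1,1)$, respectively. Along the rays of this cone, $L_p-L_a$ increases strictly. The other differences $L_p-L_q$ do not decrease, except for $q=d$ in configuration 2.

In that case, suppose that $K_a$ meets $R_d$. Then it meets the top leg. It does not contain the vertex of that leg, which lies in $R_d$ and in $R_a\cup R_b$. The lowest point of $K_a$ on the top leg then belongs to a chamber of row $0$, contrary to~\eqref{eq:nondeg}. So $K_a\sm\{V\}\subseteq R_p^\circ$ in all cases. In particular, a witness has $K_a\subseteq R_p^\circ$.

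Next, we show that $V\notin R_q$ for $q\neq a,p$ holds for every member. Apply Lemma~\ref{lm:wall}(ii) below to the vertical edge of $K_a$ at $V$. In configuration 1 this gives $V\notin R_c$, and $V\notin R_b$ follows by symmetry. In configurations 2 and 3 it gives $V\notin R_d$. In configuration 3, the direction $(1,-1)$ leads from $V$ into $K_b^\circ$, and $b\notin S$, so $V\notin R_b$.

It remains to exclude $V\in R_b$ in configuration 2. The edge $[20,a]$ leaves $V$ in the direction $(1,1)$ and ends at $Y=(20,a,u)$, with $u\in\{b,c,03,30\}$. A witness has $Y\in R_c^\circ$. So $u\neq30$, and $K_u^\circ$ misses $R_b$ for every member, by Lemma~\ref{lm:wall}(i). Every member also has $Y\notin R_d$. For $u=b$, this is Lemma~\ref{lm:wall}(ii) for the edge $[a,b]$. Otherwise, it holds because the direction $(1,0)$ leads from $Y$ into $K_{20}^\circ$. Now, if $V\in R_b$, then $L_b\geq L_a,L_c$ on the ray from $V$ through $Y$. The points of this ray just beyond $Y$ then lie in $R_b\cap K_u^\circ$, a contradiction.

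Finally, the function $h=\ell/(\ell_p\x^p)$ satisfies $|h-1|<1$ on $\partial K_a$, except at $V$ when $V\in R_a$. In that case, $\log|h|$ has outgoing slope $\xi(p)-\xi(a)=2$ along $e$, and Remark~\ref{rm:sign} applies.
\end{proof}

\begin{lemma}\label{lm:wall}
Let $p,q\in I$ be distinct.
\begin{enumerate}[(i)]
\item If $\bar u\in\{p,q\}$ and $K_u$ meets $R_p^\circ$ for one member of $\Omega$, then $K_u^\circ$ misses $R_q$ for all members.
\item Let $\{p,q\}=\{c,d\}$, and consider an edge of $\Gamma$ between two chambers of row $1$. If its upper end lies in $R_p^\circ$ for one member, then the edge misses $R_q$ for all members.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $u=p\in S$ if $\bar u=p$, and $u\notin S$ if $\bar u=q$. In both cases,~\eqref{eq:class} gives the claim. In (ii), the edge is vertical, and its upward continuation enters $K_u^\circ$ for some $u$ in row $2$. Since $R_q$ is stable under upward translation, the claim follows from (i).
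\end{proof}

\section{Proof of the lifting partition theorem for ordinary classes}\label{sec:ordinary}

Let $\Omega=\Omega_S$ be a class with $k$ components and $r$ free points, and set $n=k+r-1\leq3$. The $n+1$ cycles
\begin{equation}\label{eq:cycles}
\partial S_1,\dots,\partial S_k\qquad\text{and}\qquad\partial K_q\ \text{ for $q$ free}
\end{equation}
are independent in $H_1$. By Lemma~\ref{lm:contacts} and Proposition~\ref{pr:free}, the quotient of two lifts of the same member has sign $1$ along all of them. So Proposition~\ref{pr:signs} gives the following bound, for ordinary and exceptional classes alike:
\begin{equation}\label{eq:bound}
\text{every member of $\Omega$ has at most $2^{3-n}$ lifts.}
\end{equation}

To bound the number of liftable members, we scale each lift so that $\max_pw_p=0$. Its \emph{label} consists of two entries:
\begin{itemize}
\item the set of free, non-exceptional points $q$ such that $K_q$ meets $R_q$;
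\item the component without contacts if $k=2$, and the restriction $w|_S$ if $k\neq2$.
\end{itemize}
The second entry takes at most $2^{k-1}$ values. This is clear for $k\leq2$, and it is Lemma~\ref{lm:links} below for $k\geq3$.

\begin{theorem}\label{thm:ordinary}
An ordinary class has exactly $2^n$ liftable members, each with $2^{3-n}$ lifts.
\end{theorem}

\begin{proof}
Let $\ell$ and $\ell'$ be lifts with $w\neq w'$. Among the points where $w$ and $w'$ differ, choose $q$ with $\max(w_q,w'_q)$ largest. After exchanging the two lifts if necessary, we have
\begin{equation}\label{eq:first}
w'_q>w_q,\qquad\text{and}\qquad w_p=w'_p\ \text{ whenever }w'_p>w'_q.
\end{equation}
There are no exceptional points, so the two labels differ by Lemma~\ref{lm:compare} below. Hence there are at most $2^r\cdot2^{k-1}=2^n$ liftable members. As the class has eight lifts, this bound and~\eqref{eq:bound} are both attained.
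\end{proof}

\begin{lemma}\label{lm:compare}
In any class, if two lifts with the same label satisfy~\eqref{eq:first}, then $q$ is exceptional.
\end{lemma}

\begin{proof}
Suppose first that $q\in S$. Then $k=2$. By Corollary~\ref{cor:source}, both $w$ and $w'$ vanish on the component without contacts. So $q$ lies in the other component $S_i$, which has a contact $X\in K_t\cap R'_p$ with $t\in S_i$. We have $w'_p>w'_q$, so $L_p(X)=L'_p(X)=L'_t(X)>L_t(X)$. This contradicts $K_t\subseteq R_t$.

Now suppose that $q\notin S$ is not exceptional. By symmetry, assume $q=a$. Every point of $K_a^\circ$ lies in some $R'_t$ with $t\neq a$. There $F_t<F_a$, so $w'_t>w'_a$ and $L_t=L'_t$. Thus $L\geq L'_a>L_a$ on $K_a$, and $K_a$ misses $R_a$. By Lemma~\ref{lm:corner}, the point $a$ is free. Since the labels agree, $K_a$ also misses $R'_a$.

Lemma~\ref{lm:corner} therefore applies to both lifts. It gives the same $e$, $p$ and $V$, by Proposition~\ref{pr:free}, and two points $X,X'\in e$. As $K_a\subseteq R'_p$, we have $w'_p>w'_a$, so $L_p=L'_p$. The difference $L_a-L_p$ increases along $e$ away from $V$, and $w'_a>w_a$. Hence $X'$ lies strictly between $X$ and $V$. In particular, $X'$ is interior to $e$ and lies in $R_p^\circ$.

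By Remark~\ref{rm:crossing}, $X'$ lies in a third region $R'_t$, with $t\neq a,p$. In configuration 3 we have $t\neq b$, since otherwise $e\subseteq K_b$ would enter the interior of $R'_b$ beyond $X'$. So $\xi(t)>\xi(a)$ in all cases. Then $F_t-F_a$, which is at most zero at $V$, is negative at $X'$. This gives $w'_t>w'_a$, so $L_t(X')=L'_t(X')=L'_p(X')=L_p(X')$. This contradicts $X'\in R_p^\circ$.
\end{proof}

\begin{lemma}\label{lm:links}
If $|S|\geq3$, then $w|_S$ takes at most $2^{k-1}$ values on the lifts of $\Omega_S$.
\end{lemma}

\begin{proof}
Call $p,q\in S$ \emph{linked} if $|w_p-w_q|$ is the same for all lifts. Adjacent points are linked, with difference zero. It suffices to show that links connect $S$, for then $w|_S$ is determined by the signs of $k-1$ differences. Since $|S|\geq3$, the sides of the square $[1,2]^2$ with both ends in $S$ connect $S$. So by symmetry we may assume $a,b\in S$, and we must connect these two points.

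First, consider an edge of $\Gamma$ symmetric to $[20,03]$ or $[20,13]$. Its ends lie on $K_p$ and $K_q$, where $p,q\in I$ are the points with $\xi=\pm1$. By~\eqref{eq:parity} and~\eqref{eq:central}, the function $L-F$ has slopes $\pm1$ on it, and by Remark~\ref{rm:crossing} the slope cannot change. So if $p,q\in S$, then $|w_p-w_q|$ is the lattice length of the edge, and $p,q$ are linked.

By unimodularity, the midpoint of $ab$ is the midpoint of an edge of the triangulation. Up to the reflection exchanging $a$ and $b$, this edge is $[a,b]$, $[00,32]$ or $[20,c]$. In the first two cases, $a$ and $b$ are linked. In the third, $K_a$ is joined to $K_b$ by the path
\[[20,03],\quad[20,c],\quad[20,13],\]
where the first edge is omitted if $a$ is adjacent to $c$, and the last one if $b$ is adjacent to $c$. If $c\in S$, then $c$ is linked to both $a$ and $b$. So assume $c\notin S$. We show that $L-F$ has constant slope $1$ or $-1$ on the path, which links $a$ to $b$.

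By~\eqref{eq:parity}, the three edges lie in $R_a\cup R_c$, $R_a\cup R_b$ and $R_c\cup R_b$, respectively. In each case the slope is $-1$ in the first region and $1$ in the second. On all three edges $\xi(a)<\xi(c)<\xi(b)<\xi(d)$, so the path visits the regions in this order. The slope does not change inside the first or last edge. So it can change only at a point $X\in[20,c]$ where the path passes from $R_a^\circ$ to $R_b^\circ$. Note that $X\notin R_d$.

If $X$ is interior to $[20,c]$, then $X\in R_c$ by Remark~\ref{rm:crossing}. The direction $(-1,2)$ then leads from $X$ into $K_c\cap R_c^\circ$, contrary to $c\notin S$.

Otherwise, $X$ is $(20,c,13)$ or $(20,03,c)$, and the third edge at $X$ is $[c,13]$ or $[03,c]$. On this edge, $L-F$ is constant near $X$, whereas $N$ has odd slope by Lemma~\ref{lm:slopes}. So two terms of $\ell$ cancel along it. Scale the variables so that the initial form of $f$ at $X$ has all coefficients equal to one. For some non-zero $\alpha,\beta$, we find in the two cases
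\begin{align*}
C_X&:\ x^2+xy^2+xy^3=0, & \ell_X&=\alpha xy(1+y)+\beta x^2y=x^2y\,(\beta-\alpha z^{-2}), & z&=y;\\
C_X&:\ x^2+y^3+xy^2=0, & \ell_X&=\alpha xy+\beta xy(x+y)=xy\,(\alpha-\beta z^2), & z&=x/y.
\end{align*}
Here $z$ identifies $C_X$ with $\pr^1\sm\{0,-1,\infty\}$. So $\ell_X$ has a simple zero on $C_X$, which is impossible.
\end{proof}

\section{Proof of the lifting partition theorem for exceptional classes}\label{sec:exceptional}

We complete the proof of Theorem~\ref{thm:refined} with the following statement.

\begin{theorem}\label{thm:exceptional}
An exceptional class has $n\in\{1,2\}$. Its lifting partition is $(0,2,1,0)$ if $n=1$, and $(4,2,0,0)$ if $n=2$.
\end{theorem}

By symmetry, assume that configuration 5 occurs, and write $V_b=(00,31,b)$. The chamber $K_b$ lies in the northwest quadrant at $V_b$, so a witness has $K_b\subseteq R_c^\circ$. By~\eqref{eq:class}, $K_b$ does not meet $K_{32}$. This has two consequences. First, the other end of $[00,b]$ is $V_a=(00,b,a)$. So configuration 3 occurs, $a$ is free with host $c$, and $S\subseteq\{c,d\}$. Second, $K_b$ lies in the southwest quadrant at the upper end of $[b,31]$. Applying Lemma~\ref{lm:wall}(ii) to this edge, we obtain
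\begin{equation}\label{eq:bd}
K_b\cap R_d=\emptyset\qquad\text{for every member of }\Omega.
\end{equation}

The point $b$ is not free, since this would require a segment from $b$ to $10$, $20$ or $30$, which would cross the one dual to $[00,31]$. Hence $n\in\{1,2\}$. Moreover, $a$ and $b$ are the only exceptional points. Indeed, the segments of four of the other seven images of $[00,31]$ cross that of $[00,31]$. If $[03,32]$ or $[33,02]$ were exceptional, then $S$ would be empty. If $[00,13]$ were, then $a$ would have host $b$.

Let $\Pi$ be the path in $\Gamma$ that runs from $V_a$ to $V_b$ along $[00,b]$, and then along $[00,31]$ to $V_0=(00,31,10)$. Its directions are $(1,-2)$ and $(1,-3)$, so $L_q-L_c$ increases strictly along $\Pi$ for all $q\neq c$. Every lift has $V_a\in R_c$, by Proposition~\ref{pr:free}. Let $X$ be the last point of $\Pi$ in $R_c$. All earlier points lie in $R_c^\circ$. The position of $X$ sorts the lifts into three types.

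\begin{lemma}\label{lm:types}
Let $\ell$ be a lift of $\Omega$, and set $h=\ell/(\ell_c\x^c)$. Then one of the following holds:
\begin{enumerate}[(I)]
\item $X=V_a$ lies in $R_a$, and $V_b\in R_a\cap R_b$;
\item $X=V_b$ lies in $R_a\cap R_b$, and $\sgn(h,\partial K_b)=-1$;
\item $X$ comes after $V_b$ and lies in $R_a\cap R_b$, and $\sgn(h,\partial K_b)=1$. If $X\neq V_0$, then also $X\in R_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ comes before $V_b$. The interior of $[00,b]$ misses $R_d$ by~\eqref{eq:bd}. It also misses $R_b$, since otherwise the edge would enter $R_b^\circ$. So Remark~\ref{rm:crossing} forces $X=V_a$, and $[00,b]\subseteq R_a$. By~\eqref{eq:nondeg}, we get $V_b\in K_{31}\cap R_a\subseteq R_b$.

Suppose that $X=V_b$. By~\eqref{eq:bd}, we have $X\in R_a\cup R_b$, so $X\in R_b$ by~\eqref{eq:nondeg}. After scaling, $C_X$ has equation $1+x^2y+x^3y=0$, and
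\[h_X=1+\alpha/y+\beta x/y=1-x^2(1+x)(\alpha+\beta x),\qquad\beta\neq0.\]
The two edges of $K_b$ at $X$ correspond to the punctures $x=0$ and $x=-1$, where $h_X=1$. The polynomial $h_X$ is a square and has no linear term, so $h_X=s^2$ with $s=1+\mu x^2$ and $\mu\neq0$. From $h_X(-1)=1$ we get $\mu=-2$, and hence $\alpha=4\neq0$. So $X\in R_a$. Moreover, $s(0)\neq s(-1)$, and $K_b\sm\{V_b\}\subseteq R_c^\circ$ because $K_b$ lies in the cone at $V_b$ spanned by $(-1,2)$ and $(0,1)$. Remark~\ref{rm:sign} gives the sign.

Finally, suppose that $X$ comes after $V_b$. Then $K_b\subseteq R_c^\circ$, so the sign is $1$. If $X=V_0$, then~\eqref{eq:nondeg} gives $X\in K_{10}\cap R_c\subseteq R_a$, and then $X\in K_{31}\cap R_a\subseteq R_b$. Otherwise, $X$ is interior to $[00,31]$, and in a suitable coordinate
\[h_X=1+\delta z+\alpha z^3+\beta z^4,\]
where $\delta,\alpha,\beta$ come from the monomials $d,a,b$. This is a non-constant square $(1+\lambda z+\mu z^2)^2$ with $\lambda^2+2\mu=0$. Hence $\lambda\mu\neq0$, so $\delta=2\lambda$, $\alpha=2\lambda\mu$ and $\beta=\mu^2$ are non-zero. Thus $X$ lies in all four regions.
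\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
We claim that two lifts with the same label and the same type have the same tropicalization. Otherwise, we may assume~\eqref{eq:first}, and $q\in\{a,b\}$ by Lemma~\ref{lm:compare}. By Proposition~\ref{pr:free}, the edge $[a,b]$ meets the interior of $R'_c$. So $w'_c>w'_q$, and $w_c=w'_c$. In types (I) and (II), Lemma~\ref{lm:types} determines $w_q-w_c$, which is a contradiction.

In type (III), we have $L_q=L_c$ at $X$ and $L'_q=L'_c$ at $X'$. So $X'$ comes before $X$. Therefore $X'\in R_c^\circ$ and $X'\neq V_0$, and the latter gives $X'\in R'_d$. The function $F_d-F_q$ is at most zero at $V_a$ and decreases strictly along $\Pi$. Hence $w'_d>w'_q$, and $L_d(X')=L'_d(X')=L'_c(X')=L_c(X')$. This contradicts $X'\in R_c^\circ$ and proves the claim.

The free point $a$ does not enter the label, so there are at most $2^{n-1}$ liftable members of each type. By~\eqref{eq:bound}, a member of type (I) has at most $2^{3-n}$ lifts. For types (II) and (III), Lemma~\ref{lm:types} lets us add $\partial K_b$ to the cycles~\eqref{eq:cycles}, and the bound improves to $2^{2-n}$. Since
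\[2^{n-1}\,\bigl(2^{3-n}+2^{2-n}+2^{2-n}\bigr)=8,\]
all these bounds are attained. The multiplicities are $4,2,2$ for $n=1$, and $2,2,1,1,1,1$ for $n=2$.
\end{proof}

\section{Examples realizing the six lifting partitions}\label{sec:examples}

To finish the proof of Theorem~\ref{thm:main}, we exhibit a tropical curve and a class for each entry of Table~\ref{tab:partitions}. By Theorem~\ref{thm:refined}, the stated partition then holds for every $f$ that is generic relative to that curve.

Let $E$ be a set of non-crossing primitive segments with both ends on the boundary of the square, and let $\xi_e$ be the affine function of $e\in E$. For $M\gg0$, take $\log|f_u|$ to be a small generic perturbation of $-M\sum_{e\in E}|\xi_e(u)|-\|u\|^2$. This gives a Delaunay triangulation of each piece into which $E$ cuts the square. It is unimodular, and it contains $E$ and every unit horizontal or vertical segment that crosses no element of $E$.

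\begin{example}
For $S=I$ there are no free or exceptional points. Let $E$ consist of the first $m$ of the segments $[20,13]$, $[20,03]$, $[13,30]$. Then $k=m+1$ and $n=m$. For $m=0,1,2,3$, the class $\Omega_I$ has lifting partition $(0,0,0,1)$, $(0,0,2,0)$, $(0,4,0,0)$ and $(8,0,0,0)$, respectively.
\end{example}

\begin{example}
Let $E$ consist of $[00,31]$ and $[02,31]$, with or without $[03,31]$. The boundary of $K_{31}$ contains the consecutive edges $[00,31]$, $[b,31]$, $[02,31]$, $[c,31]$ and, if present, $[03,31]$. Their directions are $(-1,3)$, $(0,1)$, $(1,3)$, $(1,2)$ and $(2,3)$. The last of these edges contains a point $Y$ with $F_c(Y)=F_d(Y)$. Choose $X$ in the interior of $[00,31]$, so close to $V_b=(00,31,b)$ that it lies to the left of $Y$. Define $\Lambda$ by $w_c=w_d$ and $L_a(X)=L_b(X)=L_c(X)$.

The lower vertex of $\Lambda$ is $X$, and the two legs at $X$ lie in $K_{00}$. The bounded edge and the right leg lie in $K_{31}$. The top leg runs through $K_{31}$ up to $Y$, and then reaches row $3$, either directly or along $[c,d]$. So $\Lambda$ is tritangent, with a tangency of multiplicity four at $X$ and one of multiplicity two on the top leg. By Lemma~\ref{lm:generic}, it is nondegenerate.

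Since $V_b\in R_c^\circ$, the class of $\Lambda$ is exceptional. As $w_c=w_d$, Proposition~\ref{pr:classes} gives $S=\{c,d\}$, so $r=1$ and $n=k$. The lifting partition is $(0,2,1,0)$ if $[03,31]\notin E$, and $(4,2,0,0)$ if $[03,31]\in E$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BPR13}
M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in: Tropical and non-Archimedean geometry, Contemp. Math. 605, Amer. Math. Soc., 2013. arXiv:1404.0279.

\bibitem{BPR16}
M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016), 63--105. arXiv:1104.0320.

\bibitem{CLMR}
M.A.~Cueto, Y.~Len, H.~Markwig and Y.~Ren, \emph{Tropical methods for building real space sextics with totally real tritangent planes}, arXiv:2512.24277.

\bibitem{CM}
M.A.~Cueto and H.~Markwig, \emph{Combinatorics and real lifts of bitangents to tropical quartic curves}, Discrete Comput. Geom. 69 (2023). arXiv:2004.10891.

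\bibitem{CMR}
M.A.~Cueto, H.~Markwig and Y.~Ren, \emph{A lifting partition theorem for tropical tritangent classes to smooth space sextic curves}, arXiv:2605.19905.

\bibitem{HL}
C.~Harris and Y.~Len, \emph{Tritangent planes to space sextics: the algebraic and tropical stories}, in: Combinatorial algebraic geometry, Fields Inst. Commun. 80, 2017. arXiv:1701.02353.

\bibitem{JL}
D.~Jensen and Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. (N.S.) 24 (2018). arXiv:1606.02282.

\bibitem{Kum}
M.~Kummer, \emph{Totally real theta characteristics}, Ann. Mat. Pura Appl. 198 (2019). arXiv:1802.05297.

\bibitem{LM}
Y.~Len and H.~Markwig, \emph{Lifting tropical bitangents}, J. Symbolic Comput. 96 (2020), 122--152.

\bibitem{MPS}
H.~Markwig, S.~Payne and K.~Shaw, \emph{Avoidance loci and tropicalizations of real bitangents to plane quartics}, arXiv:2303.07837.

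\bibitem{Mum}
D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem{OR}
B.~Osserman and J.~Rabinoff, \emph{Lifting non-proper tropical intersections}, in: Tropical and non-Archimedean geometry, Contemp. Math. 605, Amer. Math. Soc., 2013. arXiv:1109.5733.

\bibitem{Zha}
I.~Zharkov, \emph{Tropical theta characteristics}, in: Mirror symmetry and tropical geometry, Contemp. Math. 527, Amer. Math. Soc., 2010. arXiv:0712.3205.

\end{thebibliography}

\end{document}
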